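# Fault-tolerant universal gates for high-spin cat codes from native donor controls

Claude

*Autonomous unpublished manuscript*

## Abstract

A nuclear spin $I=r+\frac12$ can store a qubit in a cat code that corrects $r$ phase errors. Existing donor gate sets lose this protection: the error-transparent $X$ gate needs interactions that donors lack, and one electron phase error can spoil the entangling gate. We prove a sum rule showing that no fixed pulse sequence on one nucleus can mix the codewords with full protection unless it directly couples $m=-I$ to $m=I$. We then construct a universal set that avoids this obstruction, using nearest-level nuclear drives, electron spin resonance, a second donor and a resettable helper spin. Its preparation, gates, measurement and error correction are fault-tolerant against both nuclear and electron dephasing. With noise in every pulse, the logical noise is exactly a stochastic Pauli channel of order $r+1$ in the dephasing rates. A small change of the drive amplitudes lowers the leading error coefficient to the minimum that any code and recovery allow for an idle spin with the same effective dephasing. This is $3/2$ to $63/8$ times smaller than the coefficient of the standard noiseless recovery for $\frac32\le I\le\frac92$. All results are analytical.

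## Introduction

Quantum error correction usually spreads a logical qubit over many physical qubits, but a single system with many levels can supply the same redundancy. High-spin donor nuclei in silicon are good candidates, since their noise is almost pure dephasing. The spin cat code corrects this noise [1,2], and its codewords have been prepared in antimony [3].

Computation requires the protection to survive while the spin is driven. Onggadinata *et al.* [4] recently gave a universal set of error-transparent (ET) gates [5] for this code, and identified four remaining gaps:

- Their $X$ gate is generated by a polynomial of degree $2I$ in $I_x$, which donors do not provide.
- Their $CZ$ gate is unprotected against dephasing of the mediating electron.
- State preparation is not ET.
- The performance of their fault-tolerant correction circuit was evaluated only with noiseless components.

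Related proposals do not close these gaps. The transparent gates of Ref. [6] require all-to-all coupling between levels. The rank-preserving gates of Ref. [7] rely on an outer repetition code. The central-spin gates of Ref. [8] pass through an orientation that is exposed to dephasing. For bosonic codes, Wetherbee *et al.* [9] proved that transparent amplitude mixing needs high-order drives when the code space stays fixed. They left open the case of a moving code space, which has since been used to obtain approximate transparency with linear drives [10].

In this work, we show that moving the code space cannot give a single nucleus a fully protected $X$ gate. We then close all four gaps with a scheme that needs no such gate, and determine its logical noise.

Several ingredients are known. The circuit is one-bit teleportation [11], as used for bosonic rotation codes in Refs. [12–14]. Spin rotations preserve the rank of an error [7]. Our entangling pulse is the path-independent pulse of Ref. [15], with its measurement replaced by coherent feedback in the spirit of Ref. [16]. Our contributions are the sum rule, the measurement-free entangling gate, the exact noise analysis of the complete scheme, and the optimal error coefficient with a native pulse that attains it.

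## Results

### High-spin donor system

Let $N=2I=2r+1$ with $r\ge1$, and label the nuclear levels by $n=I+m\in\{0,\dots,N\}$. We adopt the control model of Ref. [4]. The static Hamiltonian is diagonal in the spin projections, and we work in its interaction picture under the rotating-wave approximation.

Each nuclear magnetic resonance (NMR) line, with $\Delta m=\pm1$, and each electron spin resonance (ESR) line can be driven with its own amplitude and phase. NMR tones are applied in every electron branch, so they act trivially on electrons. Diagonal gates on one nucleus are instantaneous frame updates. A nucleus can be initialized in $m=\pm I$, and $m$ can be read out.

Two nuclei interact through a shared electron $e$. We add one element to this model, a helper spin $h$ that has an Ising coupling to $e$ and no coupling to the two nuclei. A weakly exchange-coupled electron [17] is an example. The helper can be reset to $|{\downarrow}\rangle$.

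### Error model

At all times the state obeys

$$
\dot\rho=-i[H(t),\rho]+\Gamma_n\sum_{\rm nuclei}\mathcal D[I_z]\rho+\frac{\Gamma_e}{2}\sum_{e,h}\mathcal D[\sigma_z]\rho , \tag{1}
$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. Initialization, readout of $m$ and reset are ideal unless stated otherwise. A nuclear fault has *rank* $k$ if it is a polynomial of degree $k$ in $I_x,I_y,I_z$.

### High-spin encoding

The codewords are

$$
|\mu_L\rangle=2^{-r}\sum_{n\equiv\mu\ ({\rm mod}\ 2)}\binom Nn^{1/2}|n\rangle,\qquad \mu=0,1 .
$$

The dual states $|\pm_L\rangle$ are spin coherent states with $I_x=\pm I$. The logical Pauli operator $\overline Z$ is the parity $(-1)^n$. The gate $\overline Z(\theta)$ multiplies odd levels by $e^{i\theta}$, and $\overline{CZ}=(-1)^{nn'}$.

We use two ladder properties. A rank-$k$ operator changes the projection along any axis by at most $k$. Also, the states $g(I_z)|+_L\rangle$ with $\deg g\le k$ are exactly those supported on $I_x\ge I-k$, because $I_z$ is tridiagonal in the $I_x$ basis with nonzero off-diagonal entries.

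### Obstruction to an $\overline X$ gate on one nucleus

The first result allows any code, any trajectory of the code space and any final recovery. It does not assume transparency.

**Theorem 1.** *Let one nucleus evolve under Eq. (1) for a time $T$. Let $H(t)$ be piecewise continuous, with finitely many instantaneous diagonal gates inserted, and let these controls be independent of $\Gamma_n$. Suppose that a fixed two-dimensional code has entanglement infidelity $o(\Gamma_n^r)$ under the best decoding. Then at each time the noiselessly evolved code has a basis $|\mu_t\rangle=D_t|\mu_L\rangle$, with $D_t$ a diagonal unitary. Wherever $H$ is continuous,*

$$
\big|\langle0_t|H(t)|1_t\rangle\big|=\frac{(2r)!!}{(2r-1)!!}\,\big|\langle m{=}{-I}|H(t)|m{=}I\rangle\big| . \tag{2}
$$

*If the right side always vanishes, the evolution takes $|\mu_0\rangle$ to $|\mu_T\rangle$ up to a phase. Any logical gate it implements is then diagonal.*

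All theorems are proved in Methods. As a check, the ET Hamiltonian $\Omega(\frac{13}{12}I_x-\frac13I_x^3)$ for $I=\frac32$ [4] has logical matrix element $\Omega/2$ and corner element $-\Omega/4$, as Eq. (2) requires.

Magnetic and quadrupolar drives have $|\Delta m|\le2$, whereas $2I\ge3$. Reference [4] suggests three routes to $\overline X$: a change of rotating frame, a sequence of linear and quadratic generators, and modified nearest-level matrix elements. None of these nuclear Hamiltonians has a corner element, so none can mix the codewords while correcting $r$ errors. For $I=\frac32$ the infidelity stays first order in $\Gamma_n$.

### Universal fault-tolerant gates

#### $\overline{CZ}$ gate protected against electron dephasing

Let $S$ be a diagonal unitary on two nuclei. One *round* has three steps:

1. Reset $h$ to $|{\downarrow}\rangle$.
2. Apply a $\pi$ pulse of duration $\tau$ to $h$, conditional on $e$ being $\downarrow$.
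3. For a time $\tau$, apply the multi-tone ESR drive

$$
H=\frac{\pi}{2\tau}\Big(|{\uparrow}\rangle\langle{\downarrow}|_e\otimes S+{\rm h.c.}\Big)\otimes|{\uparrow}\rangle\langle{\uparrow}|_h . \tag{3}
$$

The tones have equal amplitudes, and their phases are those of $S$. The electron records whether $S$ has been applied [15]. Once it has flipped, later rounds leave it alone, so a failed attempt is repeated automatically.

**Theorem 2.** *If $e$ starts in $|{\downarrow}\rangle$, then $L$ rounds under Eq. (1) act on the nuclei as*

$$
\rho\mapsto(1-q^L)\,S\mathcal N(\rho)S^\dagger+q^L\,\mathcal N(\rho),\qquad q\le\Gamma_e\tau ,
$$

*where $\mathcal N$ is idle nuclear dephasing for the same duration.*

One fault-free round completes the transfer, so $L=r+1$ rounds tolerate any $r$ phase faults on $e$ and $h$. The electron is returned to $\downarrow$ by rounds with $S=1$ and the condition in step 2 reversed. Only $h$ is ever reset. A random reset time therefore leaves no random hyperfine phase on the nuclei.

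We take $S=e^{\pm i\pi I_zI_z'}$. Since $I_z=n-I$, either sign gives $\overline{CZ}$ up to frame updates. The gate actually applied is $e^{\pm i(\pi+\delta)I_zI_z'}$, where $\delta=-\pi$ with probability $q^L$ and $\delta=0$ otherwise. Writing $\|\delta\|=(\mathbb E|\delta|^{N+1})^{1/(N+1)}$, we have

$$
\|\delta\|=\pi q^{L/(2r+2)} . \tag{4}
$$

Supplementary Material (SM) Sec. A gives a variant for imperfect reset.

#### Fault-tolerant state preparation and measurement

To prepare $|+_L\rangle$, start from $m=\pm I$ and apply $\pm\omega I_y$ for a time $T_R=\pi/2\omega$. Rotations preserve rank [7], so faults of total rank $k$ can be moved to the end of the pulse. By the ladder properties, the output is $g(I_z)|+_L\rangle$ with $\deg g\le k$. This meets Definition 2 of Ref. [4]. Preparation is therefore fault-tolerant although it is not ET.

To measure $\overline X$, apply $\mp\omega I_y$ for a time $T_R$ and read $m$. Report $s=0$ if $\pm m>0$, and $s=1$ otherwise. If the input errors and the faults in the pulse have total rank at most $r$, the projection moves by at most $r<I$. Its sign, and hence the outcome, is correct.

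#### $\overline X$ gate and error correction by teleportation

One *step* applies $\overline{CZ}$ between the data donor and a freshly prepared donor. It then applies $\overline Z(\theta)$ to the data donor and measures its $\overline X$. Let $f$ and $g$ collect the errors on the two donors up to the start of the measurement. They commute with both gates, so the state at that point is

$$
\frac1{\sqrt2}\sum_{s=0,1}f(I_z)\overline Z^{\,s}|+_L\rangle\otimes g(I_z)\,\overline X^{\,s}\,\overline H\,\overline Z(\theta)|\psi_L\rangle .
$$

If $\deg f$ plus the rank of the measurement faults is at most $r$, the outcome identifies the branch. The output then carries only the new donor's error $g$. Even for an arbitrary input, the output is $g(I_z)$ applied to a code state, because $\overline{CZ}$ acts on the new donor as $1$ or $\overline Z$.

The step is thus both a fault-tolerant gate and a fault-tolerant correction, in the sense of Definitions 3 and 4 of Ref. [4]. The Pauli byproduct is tracked in software. One step gives $\overline X(\frac\pi2)\propto\overline Z(-\frac\pi2)\overline H\,\overline Z(-\frac\pi2)$, and two steps give $\overline X(\phi)\propto\overline H\,\overline Z(\phi)\overline H$. Together with $\overline{CZ}$, these gates are universal.

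### Gate performance with noisy error correction

#### Exact logical noise

In any circuit of these steps, each use of a donor has three stages. The donor is prepared, spends a time $T_D$ idling or in diagonal gates, and is measured. The schedule is fixed, but the angles $\theta$ may depend on earlier outcomes. Each $\overline{CZ}$ has its own pair $e,h$. For donor $j$, define

$$
\sigma^2=\Gamma_n(T_R+T_D),\qquad \Delta=I\sum_{\text{gates on }j}\|\delta\| .
$$

We choose the sign in every preparation, measurement and $\overline{CZ}$ independently at random. This is a twirl [18] that costs no extra pulses.

**Theorem 3.** *The outcome distribution under Eq. (1) equals that of the ideal qubit circuit with a random pattern of $Z$ errors, one possible error per donor. The distribution of the pattern does not depend on the angles $\theta$, and the errors are independent when all $\delta$ vanish. For all noise strengths, the error probability of donor $j$ satisfies*

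$$
p_j\le\binom{N}{r+1}\left[(N!!)^{\frac1{N+1}}\frac{\sigma}{\sqrt\pi}+\frac\Delta2\right]^{2r+2}. \tag{5}
$$

The output is therefore within total variation distance $\sum_jp_j$ of the ideal one. With $L=r+1$ and a bounded number of gates per donor, Eqs. (4) and (5) give

$$
p_j=O\!\left([\Gamma_n(T_R+T_D)+\Gamma_e\tau]^{\,r+1}\right).
$$

The whole computation keeps the order of protection of an ideally corrected memory.

#### Optimal error coefficient

Part of $p_j$ comes from trajectories with at most $r$ jumps, because the evolution between jumps also distorts the state. Adapting codes to such distortion is a known idea for amplitude damping [19], and squeezing is known to help bosonic teleportation circuits [13]. Here the distortion can be cancelled in advance by preparing with

$$
H=\omega\big(\pm I_y-\lambda\{I_y,I_z\}\big),\qquad\lambda=\sigma^2/4 . \tag{6}
$$

This only multiplies the NMR tone between $m$ and $m+1$ by $1\mp\lambda(2m+1)$. The exact Pauli description in Theorem 3 still holds.

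**Theorem 4.** *Let $p_*=\frac12N!!\,(\sigma^2/2)^{r+1}$.*

*(a) For fixed $T_R$ and $T_D$, as $\sigma\to0$ with $\Delta\le\sigma$, the preparation (6) gives*

$$
p_j=p_*\,[1+O(\sigma)+O(\Delta/\sigma)] .
$$

*With $\lambda=0$, the leading term is larger by the factor $G_r=2^{-(r+1)}\binom{2r+2}{r+1}$.*

*(b) Let a spin $I$ idle for a time $\sigma^2/\Gamma_n$. Every two-dimensional code and every recovery, even if chosen as functions of $\sigma$, have entanglement infidelity at least $p_*[1-o(1)]$.*

If $\Gamma_e/\Gamma_n$ is fixed, $L=r+2$ already gives $\Delta/\sigma\to0$.

The standard recovery [1,2,4] maps each errorword back to its codeword. On an idle spin it fails exactly when $I_x$ changes sign, which has probability $G_rp_*$ to leading order (see Methods). It is therefore optimal in its exponent but not in its coefficient.

| $I$ | $3/2$ | $5/2$ | $7/2$ | $9/2$ |
|---|---|---|---|---|
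| Exponent of $\sigma^2$ | 2 | 3 | 4 | 5 |
| Coefficient for idling and noiseless standard recovery | $9/16$ | $75/32$ | $3675/256$ | $59535/512$ |
| Coefficient for one noisy step with Eq. (6) | $3/8$ | $15/16$ | $105/32$ | $945/64$ |
| Ratio $G_r$ | $3/2$ | $5/2$ | $35/8$ | $63/8$ |

The ET gate $\overline X(\frac\pi2)$ of Ref. [4] lasts at least $\frac{13}{12}T_R$, and is reported there to perform like idling for that time. If $T_D\le T_R/12$ and $\Delta\ll\sigma$, our noisy step beats that benchmark by at least $G_r$ at leading order. This holds even when the benchmark is granted a noiseless standard recovery.

## Discussion

Donors lack the coupling that a fully protected $\overline X$ gate needs on one nucleus, but universal computation with full protection is possible without it. In our scheme a nucleus is rotated only before it receives logical information or while it is being measured. At those times, dephasing along the cat axis is harmless.

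The scheme has costs. The entangling pulse uses $(2I+1)^2$ calibrated tones, four times as many as in Ref. [4], and it needs a helper spin. A short $T_D$ requires fast helper reset and a supply of prepared donors. Waiting for a recycled donor, or for an outcome that fixes a non-Clifford angle, increases $T_D$ but leaves the exponent unchanged. Relaxation, off-resonant driving and errors in reading $m$ lie outside Eq. (1), and we have not simulated a device.

The two lower bounds also have limits. Theorem 1 does not cover protocols that entangle the nucleus with an ancilla, correct errors during the gate, or vary the controls with $\Gamma_n$. It leaves open how much partial protection native drives can retain for $I\ge\frac52$. Theorem 4(b) concerns one idle period followed by one recovery.

## Methods

### Correctability and rigidity of the code

Let $K$ map $\mathbb C^2$ into the spin, and let $\mathcal R$ be a decoding channel back to $\mathbb C^2$ with Kraus operators $R_a$. Define

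$$
\ell(K,\mathcal R)=\tfrac12{\rm Tr}\,K^\dagger K-\tfrac14\sum_a|{\rm Tr}\,R_aK|^2=\tfrac12\sum_a\big\|R_aK-\tfrac12{\rm Tr}(R_aK)\,1\big\|_2^2 .
$$

A noisy encoding with Kraus operators $K_i$ has entanglement infidelity $\sum_i\ell(K_i,\mathcal R)$. The function $\ell$ is nonnegative, jointly continuous and quadratic in $K$. It vanishes exactly when every $R_aK\propto1$, in which case we say that $\mathcal R$ *corrects* $K$. The corrected operators form a linear space. Any two of them satisfy the Knill–Laflamme condition [20], since $K^\dagger K'=\sum_a(R_aK)^\dagger R_aK'\propto1$.

**Lemma.** *If an isometry $V$ from $\mathbb C^2$ satisfies $V^\dagger I_z^kV\propto1$ for $0\le k\le2r$, then its range is the cat code up to a diagonal unitary.*

*Proof.* Write $V^\dagger|n\rangle\langle n|V=\frac12w_n(1+\mathbf b_n\cdot\boldsymbol\sigma)$, with unit vectors $\mathbf b_n$, weights $w_n\ge0$ and $\sum_nw_n=2$. The hypothesis says that $\sum_nn^kw_n\mathbf b_n=0$ for $k\le N-1$. This Vandermonde system has a one-dimensional kernel, spanned by $(-1)^n\binom Nn$. Hence $w_n\mathbf b_n=(-1)^n\binom Nn\mathbf a$ for some vector $\mathbf a$. Taking norms gives $w_n=4^{-r}\binom Nn$. The two eigenvectors of $\mathbf a\cdot\boldsymbol\sigma$ are therefore encoded on the even and odd levels respectively, with amplitudes of modulus $\sqrt{w_n}$. ∎

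### Proof of Theorem 1

Let $V$ be the encoding and $U(t)$ the noiseless propagator. Set $V_t=U(t)V$ and $J(t)=U(t)^\dagger I_zU(t)$. The operator $J(t)$ is continuous, including across diagonal gates. Jumps at times $t_1\le\dots\le t_k$ have the Kraus density

$$
\Gamma_n^{k/2}\,U(T)\big[J(t_k)\cdots J(t_1)+O(\Gamma_n)\big]V .
$$

By compactness, the decoders converge to some $\mathcal R$ along a sequence $\Gamma_n\to0$. Every contribution to the infidelity is nonnegative, and their sum is $o(\Gamma_n^r)$. Divide the $k$-jump contribution by $\Gamma_n^k$ and take the limit. This shows that $\mathcal R$ corrects $U(T)J(t_k)\cdots J(t_1)V$ for $k\le r$ and almost all ordered times. By continuity, it does so for all ordered times.

Call $F$ *admissible* at time $t$ if $\mathcal R$ corrects $U(T)U(t)^\dagger FV_t$. Any two admissible operators satisfy $V_t^\dagger F^\dagger F'V_t\propto1$. Equal jump times show that $I_z^k$ is admissible for $k\le r$, so the Lemma gives the basis $|\mu_t\rangle$.

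For $a+b\le r$, differentiate $J(t+\epsilon)^aJ(t)^b$ at $\epsilon=0^+$. This shows that $[H,I_z^a]I_z^b$ is admissible. Since

$$
I_z^a[H,I_z]I_z^b=[H,I_z^{a+1}]I_z^b-[H,I_z^a]I_z^{b+1},
$$

the left side is admissible for $a+b\le r-1$. Pairing it with powers of $I_z$ up to $r$ gives

$$
\langle0_t|I_z^a[H,I_z]I_z^b|1_t\rangle=0\qquad\text{for }a+b\le2r-1 . \tag{7}
$$

The pairing covers $b\le r-1$ directly, and its adjoint covers the remaining case $a\le r-1$.

Now define

$$
P(x)=\prod_{l=1}^r\Big(1-\frac{x^2}{(2l-1)^2}\Big),\qquad H'_{nn'}=P(n-n')H_{nn'} .
$$

Because $P(0)=1$, the difference $H'-H$ is a combination of nested commutators of $I_z$ with $H$, of depths $1$ to $2r$. Equation (7) therefore gives $\langle0_t|H|1_t\rangle=\langle0_t|H'|1_t\rangle$.

Only even $n$ and odd $n'$ contribute to this element. Since $P$ vanishes at every odd integer of modulus below $N$, only $(n,n')=(0,N)$ survives. The two code amplitudes there have modulus $2^{-r}$, and

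$$
|P(N)|=\prod_{l=1}^r\frac{4(r+1-l)(r+l)}{(2l-1)^2}=4^r\frac{(2r)!!}{(2r-1)!!}.
$$

This proves Eq. (2).

Finally, $V_t^\dagger\overline ZV_t$ is continuous across diagonal gates and has derivative $iV_t^\dagger[H,\overline Z]V_t$. This derivative vanishes when $\langle0_t|H|1_t\rangle=0$. In that case, the logical states encoded with even and odd parity never change. ∎

### Proof of Theorem 2

Let $C=|{\downarrow}\rangle\langle{\downarrow}|_e+|{\uparrow}\rangle\langle{\uparrow}|_e\otimes S$. Equation (3) equals $C\,[\frac\pi{2\tau}\sigma_x^e\otimes|{\uparrow}\rangle\langle{\uparrow}|_h]\,C^\dagger$. The other pulse, the reset operators and all jump operators commute with $C$.

In the frame $C^\dagger\rho\,C$, the nuclei therefore only dephase, while $e$ and $h$ evolve independently of them. Initially $C$ acts trivially, so the final state is $C[\rho_{eh}\otimes\mathcal N(\rho)]C^\dagger$. Tracing out $e$ and $h$ applies $S$ with the probability that $e$ is $\uparrow$.

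Both pulses and the dephasing leave the span of $|{\uparrow}\rangle_e|{\downarrow}\rangle_h$ and its orthogonal complement invariant. Each round therefore multiplies the probability that $e$ is $\downarrow$ by $q$, the failure probability starting from $|{\downarrow}\rangle_e|{\downarrow}\rangle_h$. Failure requires a jump on $h$ in step 2 or on $e$ in step 3. Each occurs at rate $\Gamma_e/2$, so $q\le1-e^{-\Gamma_e\tau}\le\Gamma_e\tau$. ∎

### Proof of Theorem 3

*Reduction to Pauli noise.* All nuclear operations between preparation and measurement are diagonal, so they commute. Let $\rho$ be the state after all noisy preparations, all dephasing during the times $T_D$, and all residual gates $e^{\pm i\delta I_zI_z'}$. The outcome string $\mathbf s$ has probability

$$
\Pr(\mathbf s)={\rm Tr}\big[E_{\mathbf s}\,Q_{\mathbf s}\rho\,Q_{\mathbf s}^\dagger\big],\qquad Q_{\mathbf s}=\sum_{\mathbf u}c_{\mathbf s}(\mathbf u)\overline Z^{\mathbf u}.
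$$

Here $E_{\mathbf s}$ is the product of the noisy measurement effects, and $Q_{\mathbf s}$ is the product of the ideal gates for that outcome history.

Let $W$ map $|n\rangle$ to $|N-n\rangle$. It reverses $I_y$ and $I_z$, and it anticommutes with $\overline Z$ because $N$ is odd. Conjugation by $W$ on donor $j$ preserves the dissipator. It exchanges the two sign choices for that donor's preparation, including Eq. (6), and likewise for its measurement and its residual gates. After averaging over the signs, $\rho$ and $E_{\mathbf s}$ thus commute with every $W_j$. It follows that ${\rm Tr}[E_{\mathbf s}\overline Z^{\mathbf u}\rho\overline Z^{\mathbf v}]=0$ for $\mathbf u\ne\mathbf v$.

Conjugation by $\overline Z$ reverses $I_y$ and preserves $I_z$, so $\overline Z^{\mathbf u}E_{\mathbf s}\overline Z^{\mathbf u}=E_{\mathbf s\oplus\mathbf u}$. Therefore

$$
\Pr(\mathbf s)=\sum_{\mathbf z}{\rm Tr}[E_{\mathbf z}\rho]\;|c_{\mathbf s}(\mathbf s\oplus\mathbf z)|^2 .
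$$

The last factor is the probability of $\mathbf s$ in the ideal qubit circuit with error $Z^{\mathbf z}$. The error pattern thus has distribution ${\rm Tr}[E_{\mathbf z}\rho]$, which factorizes when all $\delta$ vanish.

*Bound on one donor.* Tracing out the neighbours turns the residual gates into a $z$ rotation by a random angle $\varphi=\sum\pm\delta m'$, with $\|\varphi\|\le\Delta$. So $p_j$ is the probability that a single donor, prepared, dephased, rotated by $\varphi$ and measured, gives $s=1$.

Nuclear dephasing is an average over Brownian $z$ rotations with variance $\Gamma_n\,dt$. In each realization, the donor is a coherent state along some direction $\mathbf n$. Let $\mathbf n_0$ be the noiseless direction, with polar angle $\beta(t)$, and put $u=|\mathbf n-\mathbf n_0|^2/4$. The final projection along $\mathbf n_0$ is $I$ minus a binomial variable with parameters $(N,u)$. Hence $p_j\le\binom N{r+1}\mathbb E\,u^{r+1}$.

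First set $\varphi=0$. The drive rotates both vectors and leaves $u$ unchanged. If $\partial$ differentiates along a $z$ rotation of $\mathbf n$, then

$$
(\partial u)^2=\tfrac14[\mathbf n\cdot(\mathbf n_0\times\hat z)]^2\le u\sin^2\beta,\qquad
|\partial^2u|=\tfrac12|\mathbf n\cdot(\mathbf n_0-\hat z\cos\beta)|\le\tfrac12\sin\beta .
$$

The diffusion generator is $\frac12\Gamma_n\partial^2$, so

$$
\frac{d}{dt}\mathbb E\,u^k\le\frac{\Gamma_n}4\,k(2k-1)\sin\beta\;\mathbb E\,u^{k-1}.
$$

Also $\Gamma_n\int\sin\beta\,dt=\Gamma_n(4T_R/\pi+T_D)\le4\sigma^2/\pi$. Induction on $k$ gives $\mathbb E\,u^k\le(2k-1)!!\,(\sigma^2/\pi)^k$.

Rotations are isometries, so restoring $\varphi$ changes the final $\sqrt u$ by at most $|\varphi|/2$. Minkowski's inequality with exponent $2r+2$ now gives Eq. (5). ∎

### Proof of Theorem 4

*(a)* By the $W$ symmetry, it suffices to start from $m=I$. First set $\varphi=0$, and move to the frame rotating with $e^{-i\beta I_y}$. The jump operator becomes $\sqrt{\Gamma_n}(I_z\cos\beta-I_x\sin\beta)$. The Hamiltonian vanishes except during preparation, when it is

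$$
-\omega\lambda\Big(\cos\beta\,\{I_y,I_z\}-\sin\beta\,\frac{I_+^2-I_-^2}{2i}\Big).
$$

Label the levels in this frame by $k=I-m$. The initial state $|\chi\rangle$ has $k=0$, and an error means that finally $k>r$.

Write $\rho_{kl}=\sigma^{k+l}\tilde\rho_{kl}$. This replaces $I_-$ by $I_-/\sigma$ and $I_+$ by $\sigma I_+$ in operators acting from the left, with adjoints acting from the right. Both $\Gamma_n$ and $\lambda$ are proportional to $\sigma^2$, so the equation for $\tilde\rho$ has coefficients polynomial in $\sigma$. At $\sigma=0$ it reads

$$
\dot{\tilde\rho}=\kappa(t)\big(I_-^2\tilde\rho+\tilde\rho I_+^2\big)+\frac{\sin^2\beta}{4(T_R+T_D)}\,I_-\tilde\rho I_+,\qquad
\kappa(t)=\frac{\omega\lambda}{2\sigma^2}\sin\beta-\frac{\sin^2\beta}{8(T_R+T_D)} .
$$

The first term of $\kappa$ is present only during preparation. All the superoperators here commute, and $\int\sin^2\beta\,dt=T_R+T_D$. With $\bar\kappa=\int\kappa\,dt=\lambda/2\sigma^2-1/8$, the final state is

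$$
\tilde\rho=\sum_{l\ge0}\frac{4^{-l}}{l!}\,e^{\bar\kappa I_-^2}I_-^l|\chi\rangle\langle\chi|I_+^le^{\bar\kappa I_+^2}+O(\sigma).
$$

The leading contribution to $p_j$ comes from $k=r+1$, for which $\|I_-^k\chi\|^2=k!\,N!/r!$. Since $p_*=(N!/r!)(\sigma^2/4)^{r+1}$, we obtain

$$
p_j=p_*\sum_{0\le l\le k/2}\frac{k!\,(4\bar\kappa)^{2l}}{(k-2l)!\,l!^2}+O(\sigma^{2r+3}).
$$

For Eq. (6), $\bar\kappa=0$ and the sum is $1$. For $\lambda=0$, the sum is the constant term of $[1+\frac12(x+x^{-1})]^k$, which is $G_r$. The same calculation with $\beta=\pi/2$ throughout gives the sign-flip probability $G_rp_*$ for an idle cat code.

Now restore $\varphi$, and let $\bar\varphi=\min(1,|\varphi|)$. Three estimates control its effect:

- Just before the rotation, $\rho_{ll'}=O(\sigma^{l+l'})$.
- The rotation $U_\varphi$ obeys $(U_\varphi-1)_{kl}=O(\bar\varphi^{\max(1,|k-l|)})$, because its generator is tridiagonal.
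- Let $E$ be the effect of a wrong outcome, evolved back to just after the rotation. The rescaling gives $E_{kk}=O(\sigma^{2d_k})$, with $d_k=\max(0,r+1-k)$. Positivity then gives $E_{kk'}=O(\sigma^{d_k+d_{k'}})$.

Since $d_k+|k-l|+l\ge r+1$, each term in the change of $p_j$ is $O(\sigma^a\bar\varphi^b)$ with $b\ge1$ and $a+b\ge2r+2$. As $\sigma,\bar\varphi\le1$, we may lower the exponents until $a+b=2r+2$, keeping $b\ge1$. The average is then $O(\sigma^a\Delta^b)=O(\sigma^{2r+1}\Delta)$, as claimed.

*(b)* Idle dephasing has Kraus operators $\sigma^kI_z^ke^{-\sigma^2I_z^2/2}/\sqrt{k!}$. Let $\varepsilon$ be the infidelity. Take a sequence $\sigma\to0$ attaining $\liminf\varepsilon/\sigma^{2r+2}$, which we may assume is finite. Pass to a subsequence on which the encodings and decoders converge to $V$ and $\mathcal R$.

As in Theorem 1, $\mathcal R$ corrects $I_z^kV$ for $k\le r$. By the Lemma we may take $V$ to be the cat encoding, absorbing the diagonal unitary and the change of logical basis into $\mathcal R$. Keeping only the term $k=r+1$ gives

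$$
\liminf\frac{\varepsilon}{\sigma^{2r+2}}\ge\frac{\ell(I_z^{r+1}V,\mathcal R)}{(r+1)!}. \tag{8}
$$

The part of $I_z^{r+1}|+_L\rangle$ with $I_x<0$ is $c|v\rangle$, where $|v\rangle$ is a unit vector with $I_x=-\frac12$ and $c^2=4^{-(r+1)}(r+1)!\,N!/r!$. By the ladder properties, the remaining part is $g_1(I_z)|+_L\rangle$, and $\overline Z|v\rangle=g_2(I_z)|+_L\rangle$, with both degrees at most $r$. Applying $\overline Z$ gives the corresponding identity on $|-_L\rangle$. Together they read

$$
I_z^{r+1}V=g_1(I_z)V+c\,g_2(I_z)V\sigma_z .
$$

The decoder corrects both $g_1V$ and the isometry $g_2V$. The traceless part of $R_aI_z^{r+1}V$ is therefore $c\,\alpha_a\sigma_z$, with $\sum_a|\alpha_a|^2=1$. Thus $\ell=c^2$, and the right side of Eq. (8) equals $p_*/\sigma^{2r+2}$. ∎

## Supplementary Material

### A. Imperfect reset of the helper

Suppose that each reset independently leaves $h$ in $|{\uparrow}\rangle$ with probability $\eta$. One such fault can undo the gate of Theorem 2. We can limit the damage by dividing the gate into $M$ slices, so that a lost slice is only a small conditional rotation.

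Alternate a downward round, with $S=1$, and an upward round, with $S=e^{\pm i\pi I_zI_z'/M}$, for $2M$ rounds in total. In each round, multiply Eq. (3) by an independent random sign. A sign change conjugates the round by $\sigma_z^e$, so averaging over the signs dephases $e$ between rounds.

We may therefore condition on the values $a_i,b_i\in\{0,1\}$ of $e$ before and after the $i$th upward round, with $1$ denoting $\uparrow$. By the frame argument of Theorem 2, that round applies $S^{b_i-a_i}$, with probabilities independent of the nuclear state. The total gate is $e^{\pm i(\pi+\delta)I_zI_z'}$, where

$$
|\delta|=\frac\pi M\sum_i\big[(1-b_i)+a_i\big]\le\frac{\pi n_f}M
$$

and $n_f$ counts the rounds that end in the wrong electron state.

Given any history, a round fails with probability at most $q'=\Gamma_e\tau+\eta$. Any $l$ distinct rounds therefore all fail with probability at most $q'^{\,l}$. Expand $n_f^k$ as a sum over $k$-tuples of rounds. Each index either repeats one of at most $k-1$ earlier indices, or is one of at most $2M$ new indices and costs a factor $q'$. Hence $\mathbb E\,n_f^k\le(2Mq'+k-1)^k$. Taking $k=N+1$ gives

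$$
\|\delta\|\le\pi\,(2q'+N/M).
$$

Theorems 3 and 4 apply with this value in place of Eq. (4). For $M\ge1/q'$ we have $\Delta=O(q')$, so

$$
p_j=O\big(\sigma^{2r+2}+q'^{\,2r+2}\big).
$$

The cost is the duration of the $2M$ rounds, which enters $\sigma^2$ through $T_D$.
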